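# A short proof of Rozansky's surgery theorem for perturbative invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rozansky defined invariants $S_n$ of rational homology spheres by a stationary phase surgery formula in the colored Jones polynomial of an arbitrary surgery link. We prove that the formula is well defined and Kirby invariant using only the $R$-matrix description of that polynomial, the Fenn–Rourke theorem and elementary Gaussian integrals. The proof gives a closed formula for the invariants. For a link with $N$ components, it lowers the order of the expansion needed to compute $S_n$ from $2^Nn$ to $(N+1)n$.

## 1. Introduction

Let $h=\pi i/K$ be a formal variable and put $[\alpha]=\sinh h\alpha/\sinh h$. Let $L\subset S^3$ be a framed link with $N$ components, and let $B=(b_{ij})$ be its linking matrix, of signature $\sigma$.

The colored Jones polynomial $J_L(\alpha_1,\dots,\alpha_N)$ is normalized so that the unknot has value $[\alpha]$ and a unit of framing contributes $e^{h(\alpha^2-1)/2}$. Its coefficients in $h$ are polynomials in the colors ([MM]; Lemma 1 reproves this).

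### Rozansky's theorem

Suppose $\det B\ne0$, so that surgery on $L$ gives a rational homology sphere $M$. Rozansky [R1] replaces the sum over colors in the Reshetikhin–Turaev formula by a stationary phase integral, and writes the result as
$$Z^{\rm(tr)}=\frac{\sqrt2\,\pi}{K^{3/2}|H_1(M;\mathbb Z)|^{3/2}}\ \exp\sum_{n\ge1}S_nh^n .$$
He gives two prescriptions for the integral, recalled in §5. One is a $3N$-dimensional integral built from a non-unique presentation of $J_L$ as an integral over coadjoint orbits. The other integrates one color at a time.

His main theorem [R1, Definition 3.1, Proposition 4.1, §§4–5] has three assertions:

- The two prescriptions are well defined and agree.
- $S_n$ is determined by $B$ and the expansion of $J_L$ through order $h^{2^Nn}$.
- $S_n$ is invariant under Kirby moves.

### Previous proofs

The difficulty comes from the off-diagonal linking numbers. When they are nonzero, infinitely many terms of $J_L$ can contribute to each order of a termwise integration. The known approaches handle this in two ways.

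1. **The Kontsevich integral.** In [R1], where the detailed proofs are deferred, it supplies the orbit integral and its tree structure. A Feynman diagram argument then shows that this structure survives each integration; see also [R5]. The Århus integral of Bar-Natan, Garoufalidis, Rozansky and Thurston [BGRT] is the diagrammatic counterpart. It uses the handle slide theorem of Le, H. Murakami, J. Murakami and Ohtsuki for the Kontsevich integral.

2. **Diagonal linking matrices.** Ohtsuki [O1] diagonalizes $B$ after adding lens spaces. He deduces invariance from congruences for the quantum invariants at prime roots of unity. This approach was simplified and extended in [R2, LW, Le]. The unified invariants [H, BBL] also use diagonal matrices, together with cyclotomic expansions. These constructions do not treat Rozansky's formula for a general link.

There is also a skein-theoretic construction of a series for integral homology spheres [T], which is expected there to equal Ohtsuki's.

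### The result

We integrate against Gaussians of *formal* variances $s_1,\dots,s_N$, where convergence is automatic. On $\mathbb Q[\alpha,s][[h]]$ define commuting operators, acting coefficientwise in the other variables, by
$$\langle\alpha_j^{2m+1}\rangle_j=(2m+1)!!\,s_j^m,\qquad \langle\alpha_j^{2m}\rangle_j=0,\qquad I_jf=\Big\langle \frac{\sinh h\alpha_j}{h\alpha_j}\,f\Big\rangle_j .$$
Put $t_j=hs_j$, which embeds $\mathbb Q[[h,t]]$ in $\mathbb Q[s][[h]]$. Set
$$G_L=I_1\cdots I_NJ_L,\qquad T=\operatorname{diag}(t_j),\qquad D_L=\det(1-TB).$$

**Theorem.**

**(a)** *For every framed link,*
$$G_L=\sum_{n\ge0}h^n\,p_n(t)\,D_L^{-n-3/2},$$
*where $p_0=1$ and $p_n$ is a polynomial of degree at most $n$ in each $t_j$. It is determined by $B$ and the expansion of $J_L$ through order $h^{(N+1)n}$.*

**(b)** *Suppose $\det B\neq0$, and let $a_n$ be the coefficient of $(t_1\cdots t_N)^n$ in $p_n$. Then*
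$$Z(L)=\frac{\sinh h}{h}\,e^{3\sigma h/2}\sum_{n\ge0}\frac{a_n}{\det(-B)^n}\,h^n$$
*depends only on the oriented manifold $M$.*

**(c)** *Rozansky's $3N$-dimensional integral, for every choice of presentation, gives $\exp\sum S_nh^n=Z(L)$. His iterated integral is well defined and gives the same series.*

Since $N+1\le 2^N$, this contains his theorem.

The new idea is to prove (a) one variable at a time: a power series of bounded degree in each variable separately is a polynomial. The one-variable bound needs only the Cartan factor of the $R$-matrix to be tracked exactly. No Kontsevich integral, orbit presentation, Feynman diagram, root of unity or diagonalization enters the construction. To my knowledge the formula in (b) and the bound $(N+1)n$ are also new.

Three ingredients are borrowed. Perturbing the framings comes from [R1]. So does the fusion computation in §4, which follows [RT]. Using the $R$-matrix to obtain Melvin–Morton bounds follows [R4].

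The last section of [R1] lists results from [R2, R3], on the finite type order and the relation to Ohtsuki's series. We do not reprove those.

### Standard facts used

For (Q1)–(Q3) see [RT], [KM] and [O2].

**(Q1)** The $U_h(sl_2)$-module $V_\alpha$ has a basis of $H$-eigenvectors with weights $\alpha-1,\alpha-3,\dots,1-\alpha$. The operators $E$ and $F$ raise and lower the weight by $2$, and
$$FE=\phi_\alpha(H+1),\qquad EF=\phi_\alpha(H-1),\qquad \phi_\alpha(\nu)=\frac{\cosh h\alpha-\cosh h\nu}{2\sinh^2h}.$$

**(Q2)** Present $L$ as a blackboard framed braid closure, with the first strand on the component $L_1$. A crossing acts by $R^{\pm1}$ together with the flip of factors. Here $R=e^{hH\otimes H/2}\,\Theta$, and $\Theta^{\pm1}$ are power series in $hE\otimes F$ with coefficients in $\mathbb Q[[h]]$. The partial trace over all strands but the first, with $e^{hH}$ inserted on each traced strand, is the scalar $J_L/[\alpha_1]$. The invariant $J_L$ does not depend on orientations.

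**(Q3)** Tensor products of the $V_\alpha$ and their duals are direct sums of modules $V_\gamma$. On a summand $V_\gamma$, a positive full twist acts by $e^{h(\gamma^2-1)/2}$. An encircling $0$-framed unknot of color $\alpha$ acts by $\sinh(h\gamma\alpha)/\sinh h\gamma$.

**(FR)** [FR] Two framed links give the same oriented manifold if and only if they are related by isotopies, blow-downs and their inverses. A blow-down deletes an unknotted component of framing $\eta=\pm1$ and gives $-\eta$ full twists to the framed strands through its spanning disc.

## 2. Three Gaussian identities

For a symmetric matrix $\Sigma$ and a polynomial $g$, let
$$\mathbb E_\Sigma\, g=\exp\Big(\tfrac12\sum\Sigma_{ij}\partial_i\partial_j\Big)g\,\Big|_0$$
be the centered Gaussian expectation with covariance $\Sigma$. We apply it termwise to series in $h$. In one variable,
$$\langle f\rangle=s^{-1}\,\mathbb E_s[\alpha f],\qquad If=t^{-1}\,\mathbb E_s[f\sinh h\alpha].$$

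**Completing the square.** For $A$ symmetric and $C=(1-TA)^{-1}T$,
$$\mathbb E_{T/h}\big[e^{h(y^\top Ay/2+w^\top y)}g(y)\big]=\det(1-TA)^{-1/2}\,e^{hw^\top Cw/2}\;\mathbb E_{C/h}\big[g(y+Cw)\big].\tag{1}$$
For polynomial $g$, positive $s_j$ and small real $h$, this is an identity of convergent integrals. Taylor expansion in $h$ gives the formal identity.

**The binomial series.** Expanding the exponential gives, for $b$ independent of $\alpha$,
$$\big\langle \alpha\,(h\alpha)^{2m}e^{hb\alpha^2/2}\big\rangle=(2m+1)!!\,(ht)^m(1-tb)^{-m-3/2}.\tag{2}$$

**From colors to weights.** For $g$ independent of $\alpha$,
$$\Big\langle\int_{-\alpha}^{\alpha}g(\mu)\,(\alpha^2-\mu^2)^m\,\frac{d\mu}2\Big\rangle=m!\,(2s)^m\,\mathbb E_s\,g.\tag{3}$$
Indeed, for polynomial $g$ and $s>0$, the left side is
$$\frac1{s\sqrt{2\pi s}}\iint_{|\mu|<\alpha}g(\mu)(\alpha^2-\mu^2)^me^{-\alpha^2/2s}\,\alpha\,d\alpha\,d\mu .$$
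The substitution $\rho=\alpha^2-\mu^2$ turns this into $\mathbb E_sg\cdot\int_0^\infty\rho^me^{-\rho/2s}\,d\rho/(2s)$.

## 3. Polynomiality

Introduce variables $\mu_2,\dots,\mu_N$, and put
$$\mu_1=\alpha_1,\qquad x_j=h\mu_j,\qquad r_j=h(\alpha_j^2-\mu_j^2).$$
Thus $r_1=0$. Let
$$\mathcal R=\mathbb Q[[h,x_1,\dots,x_N,r_2,\dots,r_N]]\subset\mathbb Q[\alpha,\mu][[h]],$$
and let $\mathfrak m$ be its maximal ideal. Note that $(h\alpha_j)^2=hr_j+x_j^2\in\mathfrak m$.

**Lemma 1.** *There is $Y\in\mathcal R$ such that*
$$J_L=\alpha_1\int_{-\alpha_2}^{\alpha_2}\frac{d\mu_2}2\cdots\int_{-\alpha_N}^{\alpha_N}\frac{d\mu_N}2\ e^{h\mu^\top B\mu/2}\,Y.\tag{4}$$

*Proof.* Compute the scalar in (Q2) on the highest weight vector of $V_{\alpha_1}$. For $j\ge2$, the trace along $L_j$ is a sum over the weight $\mu_j$ at a base point of $L_j$.

A *state* is a choice of one term $(hE\otimes F)^{n_c}$ of $\Theta^{\pm1}$ at each crossing $c$. Only states that put equally many $E$'s and $F$'s on each component contribute. Fix such a state, and let $n=\sum n_c$. The weight at any point of $L_j$ is then $\mu_j+k$, where the integer $k$ depends only on the point and the state. Up to a coefficient in $\mathbb Q[[h]]$, the contribution of the state is a product of two kinds of factors.

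*Cartan factors.* A crossing of sign $\pm$ between $L_i$ and $L_j$ gives
$$e^{\pm h(\mu_i+k)(\mu_j+k')/2}\in e^{\pm h\mu_i\mu_j/2}\,\mathcal R .$$
Each $e^{hH}$ gives an element of $\mathcal R$. By the crossing formula for linking numbers, the product of these factors lies in $e^{h\mu^\top B\mu/2}\mathcal R$.

*The words in $E$ and $F$, times $h^n$.* Remove adjacent pairs $EF$ or $FE$ one at a time, using the operator identities (Q1). This gives $n$ factors of the form $h\phi_{\alpha_j}(\mu_j+k)$. Now $\cosh a-\cosh b$ is $a^2-b^2$ times a power series in $a^2$ and $b^2$. So each factor is an $\mathcal R$-multiple of
$$h\big(\alpha_j^2-(\mu_j+k)^2\big)=r_j-2kx_j-k^2h\in\mathfrak m .$$

The state therefore contributes an element of $e^{h\mu^\top B\mu/2}\,\mathfrak m^n$. There are finitely many states for each $n$, so the sum over states converges. Since $[\alpha_1]\in\alpha_1\mathcal R$, we obtain (4) with sums over weights in place of the integrals.

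To pass to integrals, write $\partial=\partial/\partial\mu$. For a polynomial $g$ we have $\frac12\int_{\mu-1}^{\mu+1}g=\frac{\sinh\partial}{\partial}g(\mu)$. Hence
$$\sum_{\mu\text{ a weight of }V_\alpha}g(\mu)=\int_{-\alpha}^\alpha\Big(\frac{\partial}{\sinh\partial}\,g\Big)\frac{d\mu}2 .$$
On $e^{h\mu^\top B\mu/2}Y$, the derivative $\partial/\partial\mu_j$ acts by applying to $Y$ the operator
$$\sum_ib_{ji}x_i+h\,\partial_{x_j}-2x_j\,\partial_{r_j}.$$
This operator raises degree if we give $r,x,h$ the degrees $1,2,3$. So every power series in $\partial/\partial\mu_j$ preserves $e^{h\mu^\top B\mu/2}\mathcal R$, and (4) follows. ∎

A prime will denote omission of the first index. Write
$$B=\begin{pmatrix}b_{11}&v^\top\\ v&A\end{pmatrix},\qquad C=(1-T'A)^{-1}T',\qquad b=b_{11}+v^\top Cv\in\mathbb Q[[t']].$$
By the Schur complement formula,
$$D_L=\det(1-T'A)\,(1-t_1b).\tag{5}$$

**Lemma 2.** $\quad I_2\cdots I_NJ_L\in\alpha_1\,e^{hb\alpha_1^2/2}\;\mathbb Q[[h,h\alpha_1,t']]$.

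*Proof.* Absorb the factors $\sinh(h\alpha_j)/(h\alpha_j)\in\mathcal R$, for $j\ge 2$, into $Y$ in (4). By (3), applying $\langle\ \rangle_2\cdots\langle\ \rangle_N$ replaces each $r_j^m$ by $m!(2t_j)^m$, and replaces the integrals by a Gaussian expectation in $\mu'$. Thus
$$I_2\cdots I_NJ_L=\alpha_1\,\mathbb E_{T'/h}\big[e^{h\mu^\top B\mu/2}\,\widetilde Y\big],\qquad \widetilde Y\in\mathbb Q[[h,x,t']].$$
Apply (1) with $y=\mu'$ and $w=\alpha_1v$. The result is $\alpha_1e^{hb\alpha_1^2/2}\det(1-T'A)^{-1/2}$ times an expectation of $\widetilde Y$, in which $x'=h\mu'$ has mean $x_1Cv$ and covariance $hC$.

The entries of $C$ lie in the ideal $(t')$. So a monomial of degree $d$ in $x'$ has expectation of order at least $d$ in $\mathbb Q[[h,x_1,t']]$. The expectation of $\widetilde Y$ therefore converges in this ring. ∎

**Proof of (a).** By Lemma 2, there are $c_{l,m}\in\mathbb Q[[t']]$ with
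$$\frac{\sinh h\alpha_1}{h\alpha_1}\,I_2\cdots I_NJ_L=\alpha_1e^{hb\alpha_1^2/2}\sum_{l,m\ge0}c_{l,m}\,h^l(h\alpha_1)^m .$$
Apply $\langle\ \rangle_1$. Terms with odd $m$ vanish, and (2) shows that $G_L\in\mathbb Q[[h,t]]$.

Define $p_n\in\mathbb Q[[t]]$ to be $D_L^{n+3/2}$ times the coefficient of $h^n$ in $G_L$, taken in this ring. By (2) and (5),
$$p_n=\det(1-T'A)^{n+3/2}\sum_{m=0}^n(2m+1)!!\,c_{n-m,2m}\;t_1^m(1-t_1b)^{n-m}.$$
This has degree at most $n$ in $t_1$. The definition of $p_n$ does not single out any component, so $p_n$ has degree at most $n$ in every $t_j$. It is therefore a polynomial, of total degree at most $Nn$. Also $p_0=1$, since $J_L=\prod\alpha_j$ at $h=0$.

It follows that $p_n$ is determined by $B$ and the coefficients in $G_L$ of the monomials $h^nt^k=h^{n+|k|}s^k$ with $|k|\le Nn$. The operators $I_j$ are $\mathbb Q[[h]]$-linear on $\mathbb Q[\alpha,s][[h]]$. So these coefficients involve $J_L$ only through order $h^{(N+1)n}$. ∎

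## 4. Kirby invariance

Put $\epsilon_j=-1/t_j$ and $\epsilon=\operatorname{diag}(\epsilon_j)$. By (a), $\hat p_n=p_n/(t_1\cdots t_N)^n$ is a polynomial in the $\epsilon_j$ with constant term $a_n$. Hence
$$W_L:=D_L^{3/2}G_L=\sum_nh^n\frac{p_n}{D_L^n}=\sum_nh^n\frac{\hat p_n(\epsilon)}{\det(-B-\epsilon)^n}.$$
If $\det B\ne0$, every coefficient is a rational function regular at $\epsilon=0$, and
$$Z(L)=\frac{\sinh h}h\,e^{3\sigma h/2}\;W_L\big|_{\epsilon=0}.\tag{6}$$

**Proof of (b).** The series $Z(L)$ does not depend on the ordering or orientations of the components. By (FR), it suffices to treat a blow-down. Suppose that $L_1$ is an unknot of framing $\eta=\pm1$, and let $L^*$ be the result of blowing it down. The linking matrix of $L^*$ is $A-\eta vv^\top$, which has signature $\sigma-\eta$. By (6), it is enough to show
$$W_L\big|_{\epsilon_1=0}=e^{-3\eta h/2}\,W_{L^*}.\tag{7}$$

Fix positive integer colors $\alpha'$, and decompose the tensor product carried by the strands through $L_1$. By (Q3), there are finitely many $c_\gamma\in\mathbb Q[[h]]$, independent of $\alpha_1$, such that
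$$J_L=e^{\eta h(\alpha_1^2-1)/2}\sum_\gamma c_\gamma\frac{\sinh h\gamma\alpha_1}{\sinh h\gamma},\qquad J_{L^*}=\sum_\gamma c_\gamma\, e^{-\eta h(\gamma^2-1)/2}.$$
Put
$$u=\frac{t_1}{1-\eta t_1}=\frac{-1}{\eta+\epsilon_1},\qquad \Phi=(1-\eta t_1)^{3/2}I_1J_L .$$
Formula (1) in one variable, with $g=1$ and $w=\pm\gamma\pm1$, gives
$$\Phi=e^{-\eta h/2}\sum_\gamma c_\gamma\,e^{hu(\gamma^2+1)/2}\,\frac{\sinh hu\gamma}{u\sinh h\gamma}.\tag{8}$$
At $u=-\eta$, that is at $\epsilon_1=0$, the right side equals $e^{-3\eta h/2}J_{L^*}$.

It remains to check that this substitution commutes with the other integrations. We know that $\Phi$ lies in $\mathbb Q[\alpha',s_1][[h]]=\mathbb Q[\alpha',u/h][[h]]$. So the coefficient of each $h^nu^k$ is a polynomial in $\alpha'$. Unless $0\le k\le n$, this polynomial vanishes at all positive integers by (8), and is therefore zero. Thus $\Phi\in\mathbb Q[\alpha',u][[h]]$, and on this ring $I_2\cdots I_N$ commutes with setting $u=-\eta$.

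The other Schur complement formula gives
$$D_L=(1-\eta t_1)\,d,\qquad d=\det\big(1-T'(A+uvv^\top)\big),\qquad d\big|_{u=-\eta}=D_{L^*}.$$
By (a), $\tilde p_n=p_n/(1-\eta t_1)^n$ is a polynomial in $u$ and $t'$, because $t_1^m/(1-\eta t_1)^n=u^m(1+\eta u)^{n-m}$. So
$$I_2\cdots I_N\Phi=(1-\eta t_1)^{3/2}G_L=\sum_nh^n\,\tilde p_n\,d^{-n-3/2}$$
is an identity in $\mathbb Q[u,s'][[h]]$. Multiply it by $d^{3/2}$ and set $u=-\eta$. The left side becomes $e^{-3\eta h/2}W_{L^*}$. The right side becomes $W_L|_{\epsilon_1=0}$, since $\tilde p_n/d^n=p_n/D_L^n$. This proves (7). ∎

**Example.** For the unknot with framing $f\ne0$, the computation (8) applies with $f$ in place of $\eta$, the single term $\gamma=1$, and $u=-1/f$. It gives
$$Z=e^{h(3\operatorname{sgn}f-f-2/f)/2}\ \frac{\sinh(h/f)}{h/f}.$$
For $f=\pm1$ this is $\sinh h/h$, the value for the empty link.

## 5. Identification with Rozansky's definitions

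The construction of the invariant is complete. We now prove (c).

### The $3N$-dimensional integral

Definition 3.1 of [R1] takes as input a presentation
$$J_L=\alpha_1\cdots\alpha_N\ \operatorname*{avg}_{|\xi_j|=\alpha_j}\Big[e^{\frac h2\sum b_{ij}\xi_i\cdot\xi_j}\,P(\xi)\Big],\qquad \xi_j\in\mathbb R^3,\tag{9}$$
where the average is over a product of spheres. There $\log P$ is a sum of terms $h^{m-1}L_m$ with $m\ge3$, and terms $h^{m+l}P_{m,l}$ with $m,l\ge0$ and $m+l>0$. The polynomials $L_m$ and $P_{m,l}$ have degree $m$. In particular, the coefficient of $h^k$ in $P$ has degree at most $3k/2$. We have not needed the existence of such a presentation. We show that every presentation with this degree bound gives $Z(L)$.

Put $\widetilde P=P\prod_j\sinh(h|\xi_j|)/(h|\xi_j|)$. Rozansky's formula reads
$$\exp\sum_nS_nh^n=\frac{\sinh h}{h}\,e^{3\sigma h/2}\ \mathbb E_{(-B^{-1}/h)\otimes1_3}\,\widetilde P.\tag{10}$$
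To match his notation, put $\xi_j=K\vec a_j$. His Fresnel integral over the $\vec a_j$ equals $(2/K)^{3N/2}|\det B|^{-3/2}e^{3\pi i\sigma/4}$. His framing factor is $e^{-3\pi i\sigma/4}e^{3\sigma h/2}$, and $\frac K\pi\sin\frac\pi K=\frac{\sinh h}h$.

The Gaussian of covariance $s1_3$ on $\mathbb R^3$ is rotation invariant, and $|\xi|^{2m}$ has expectation $(2m+1)!!\,s^m$. Therefore
$$\big\langle\alpha\operatorname*{avg}_{|\xi|=\alpha}g\big\rangle=\mathbb E_{s1_3}\,g .$$
Apply $I_1\cdots I_N$ to (9), and use (1) in dimension $3N$ with $w=0$. The determinant factor is $D_L^{-3/2}$, so
$$W_L=\mathbb E_{(C_B/h)\otimes1_3}\,\widetilde P,\qquad C_B=(1-TB)^{-1}T=-(B+\epsilon)^{-1}.$$
A term of $\widetilde P$ of order $h^k$ and degree $m$ contributes $h^{k-m/2}$ times a polynomial in the entries of $C_B$. Since $k-m/2\ge k/4$, only finitely many terms contribute to each power of $h$. We may therefore set $\epsilon=0$. By (6), the right side of (10) is $Z(L)$.

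### The iterated integral

In [R1, §4], $J_L$ is multiplied by $e^{\frac h2\sum\epsilon_j\alpha_j^2}$ for small generic $\epsilon$. The colors are integrated in turn, and then $\epsilon\to0$.

Let $f_k$ be the $k$-th pivot of $B+\epsilon$, that is, the ratio of its leading principal minors of sizes $k$ and $k-1$. Step $k$ is defined provided its integrand is $\alpha_ke^{hf_k\alpha_k^2/2}$ times a series in $h$ and $(h\alpha_k)^2$. It multiplies the integrand by $\sinh(h\alpha_k)/(h\alpha_k)$ and evaluates Fresnel integrals termwise:
$$\alpha_k(h\alpha_k)^{2m}e^{hf_k\alpha_k^2/2}\ \longmapsto\ |f_k|^{-3/2}\,e^{3h\operatorname{sgn}(f_k)/2}\,(2m+1)!!\,(-h/f_k)^m.\tag{11}$$

Two observations show that every step is defined. First, $J_L$ is odd in each color: apply (4) after adding a distant unknot as the first component.

Second, Lemmas 1 and 2 hold with the same proofs in the presence of extra components with fixed numerical colors, these being omitted from $B$. Their weights are integers, so every Cartan factor involving them lies in $\mathcal R$, and their factors $h\phi$ lie in $h\mathbb Q[[h]]$.

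Now fix the colors $\alpha_{k+1},\dots,\alpha_N$ and apply Lemma 2 with $L_k$ as the distinguished component. It shows that $I_1\cdots I_{k-1}J_L$ is $\alpha_ke^{hb\alpha_k^2/2}$ times a series in $h$ and $(h\alpha_k)^2$. By (5), $b+\epsilon_k=f_k$, so $t_k/(1-t_kb)=-1/f_k$. Thus rule (2) for $I_k$ is exactly rule (11), except that its scalar prefactor is $(1-t_kb)^{-3/2}$.

By induction on $k$, every step is defined and agrees with $I_k$ up to these prefactors. With the prefactors removed, the coefficients at each stage are rational functions of $\epsilon$, by (11) and polynomial interpolation in the next color. They can therefore be evaluated at generic $\epsilon$.

Our prefactors multiply to $D_L^{-3/2}$, and Rozansky's multiply to $|\det(B+\epsilon)|^{-3/2}e^{3\sigma h/2}$. His iterated integral is therefore
$$|\det(B+\epsilon)|^{-3/2}\,e^{3\sigma h/2}\,W_L ,$$
which has a limit as $\epsilon\to0$. By definition, $Z^{\rm(tr)}$ is this limit times
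$$\sqrt{2/K}\,\sin(\pi/K)=\frac{\sqrt2\,\pi}{K^{3/2}}\,\frac{\sinh h}{h}.$$
Since $|\det B|=|H_1(M;\mathbb Z)|$, equation (6) again gives $\exp\sum S_nh^n=Z(L)$. ∎
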